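\documentclass[reqno]{amsart}

\newtheorem{theorem}{Theorem}

\begin{document}

\title[Solitons of the Qiao equation with zero asymptotes]{Stability of smooth solitons of the Qiao equation and absence of multisolitons with zero asymptotes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth solutions of the Qiao equation which vanish at spatial infinity. We obtain a global solution of this kind from every solution of the defocusing modified Korteweg--de~Vries equation that is bounded together with two derivatives, and we prove that solitons with zero asymptotes never form multisolitons. Then we show that the Cauchy problem has a unique local solution once three functions of time are prescribed at infinity. In this problem, all right-moving solitons with zero asymptotes, including those found by Sakovich, are exponentially stable.
\end{abstract}

\maketitle

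\section{Introduction} \label{s1}

This paper is concerned with smooth solutions, vanishing as $x \to \pm\infty$, of the Qiao equation
\begin{equation} \label{e1}
m_t = \left( \frac{1}{2 m^2} \right)_{xxx} - \left( \frac{1}{2 m^2} \right)_x .
\end{equation}
The equation belongs to an integrable hierarchy \cite{Q,QL}, and its traveling waves were examined in the phase plane by Li and Qiao \cite{LQ}. Sakovich \cite{S} and Voj\v{c}\'ak \cite{V} related it to the defocusing modified Korteweg--de~Vries (mKdV) equation. From the rational and one-soliton solutions of the latter, Sakovich obtained three types of smooth solitons of \eqref{e1}, two with zero asymptotes and one with nonzero asymptotes. He expected that the same transformation would give multisolitons.

Multisoliton formulas did follow. Zhaqilao and Qiao \cite{ZQ} derived them by Darboux transformations of a constant mKdV solution. Ivanov and Lyons \cite{IL} constructed $N$-solitons of the hierarchy with nonzero asymptotes by inverse scattering, and Matsuno \cite{M} gave their bilinear form. The waves with zero asymptotes are much less understood. They come from the part of a singular mKdV solution between two poles, and the coefficient $m^{-3}$ of the third derivative in \eqref{e1} grows exponentially along them. This places them outside the existence theories for nondegenerate dispersion \cite{CKS,AAW} and for vanishing dispersion \cite{GHM}. To our knowledge, three questions have remained open: whether these solitons can collide, in what sense their initial profiles determine them, and whether they are stable. We answer these questions for the solitons of \cite{S}, and for a larger family as well.

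We borrow several ideas. The B\"acklund transformation of the mKdV equation is classical \cite{W}. Conditions at infinity were used by Rodr\'{\i}guez and V\'azquez \cite{RV} to restore uniqueness for a singular diffusion equation. Our Lyapunov functional combines a relative entropy \cite{D} with Kato's monotone multiplier \cite{K}, and the decay mechanism resembles that of the Korteweg--de~Vries equation on a finite interval \cite{PVZ}.

Section~\ref{s2} describes the solitons and introduces three functions of time, which we call the tails of a solution. In Section~\ref{s3}, we extend the construction of \cite{S} from a two-parameter family of traveling waves to global solutions generated by arbitrary bounded mKdV solutions (Theorem~\ref{t1}). In Section~\ref{s4}, we prove that there are no multisolitons with zero asymptotes (Theorem~\ref{t2}). In Section~\ref{s5}, we show that a solution is specified precisely by its initial profile and its tails (Theorem~\ref{t3}). Section~\ref{s6} contains the main result: a soliton of speed $c \ge 0$ is exponentially stable, and it attracts every global solution with the same tails, however large (Theorem~\ref{t4}). Section~\ref{s7} concludes the paper.

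\section{Solitons and their tails} \label{s2}

A smooth solution of \eqref{e1} cannot vanish, and the symmetry $m \mapsto -m$, $x \mapsto -x$ allows us to take $m > 0$. We write \eqref{e1} as
\begin{equation} \label{e2}
m_t = L P , \qquad L = \partial_x^3 - \partial_x , \qquad m = \Phi(P) = (2P)^{-1/2} ,
\end{equation}
and put $\omega = \cosh x$. The letters $C$ and $\delta$ denote positive constants, and $f \asymp g$ means $\delta g \le f \le C g$.

From now on, a \emph{soliton} is a smooth solution $m = M(\xi) > 0$, $\xi = x - ct$, with $M \to 0$ as $\xi \to \pm\infty$. For $P_* = 1/(2M^2)$ and $u = 1/M$, two integrations of \eqref{e2} give
\begin{equation} \label{e3}
P_*'' = P_* - \gamma - c M , \qquad (P_*')^2 = Q(u) = \tfrac14 u^4 - \gamma u^2 - 2 c u + h ,
\end{equation}
with constants $\gamma$ and $h$; compare \cite{LQ}. We place a minimum of $P_*$ at $\xi = 0$. A solution of the first equation in \eqref{e3} is symmetric about each of its critical points, so an unbounded one has no other critical point. Hence $M$ is even and decreases with $|\xi|$, and $1/M(0)$ is the largest real root of $Q$, which must be positive and simple. Conversely, every $Q$ with such a root gives a soliton. Since $|P_*'| = P_* - \gamma + O(P_*^{-1/2})$ for large $P_*$, we have
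\begin{equation} \label{e4}
P_* = A_* e^{|\xi|} + \gamma + O \bigl( e^{-|\xi|/2} \bigr) , \qquad A_* > 0 ,
\end{equation}
and all derivatives of $P_*$ are $O(P_*)$. The waves of \cite{S}, with parameters $a$ and $k$, correspond to
\begin{equation} \label{e5}
Q = \tfrac14 (u+a)^2 \left[ (u-a)^2 - 4 \kappa^2 \right] , \qquad c = a \kappa^2 ,
\end{equation}
where $\kappa = \sqrt{a^2 - k^2}$. Those with zero asymptotes have $0 < \kappa \le a$, and therefore $c > 0$.

Next, we invert $L$. Its fundamental solution
\[
G(x) = \frac12 \int_x^\infty e^{-|s|} \, ds
\]
is bounded together with $G'$ and $G''$. The operator $S = (1 - \partial_x^2)^{-1}$ is the convolution with $-G'$, and $LS = -\partial_x$. If $f$ is integrable, then $W = G * f$ solves $LW = f$, has a finite limit at $-\infty$, and tends to zero at $+\infty$, while $W_x$ and $W_{xx}$ tend to zero at both ends. For such $W$, and for any smooth $\phi$ with exponentially decaying derivatives, integration by parts gives
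\begin{equation} \label{e6}
2 \int \phi \, W L W \, dx = \phi(-\infty) W(-\infty)^2 + \int \left[ 3 \phi' W_x^2 + (\phi' - \phi''') W^2 \right] dx .
\end{equation}

We call a smooth solution \emph{regular} if it decays as the solitons do, that is, if on every compact time interval
\[
m \asymp \omega^{-1/2} , \qquad \partial_t^j m = O ( \omega^{-1/2} ) \quad \text{for all } j \ge 1 .
\]
We will see in Section~\ref{s4} that this rate is dictated by the equation. The kernel of $L$ is spanned by $e^x$, $e^{-x}$ and $1$, so a regular solution satisfies
\begin{equation} \label{e7}
P = A(t) e^x + B(t) e^{-x} + \Gamma(t) + G * m_t
\end{equation}
with smooth functions $A > 0$, $B > 0$ and $\Gamma$. These are the \emph{tails} of the solution:
\[
A = \lim_{x \to +\infty} e^{-x} P , \qquad B = \lim_{x \to -\infty} e^{x} P , \qquad \Gamma = \lim_{x \to +\infty} \left( P - A e^x \right) .
\]
By \eqref{e4}, a soliton is regular and has the tails $A_* e^{-ct}$, $A_* e^{ct}$ and $\gamma$.

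The following consequence of the chain rule and of the bounds $\Phi^{(j)}(P) = O(P^{-j-1/2})$ will be used repeatedly. Let $P$ and $\widetilde P$ be at least $\delta\omega$, and let them be $O(\omega)$ together with their derivatives. Then
\begin{equation} \label{e8}
P - \widetilde P = O(1) \quad \Longrightarrow \quad \Phi(P) - \Phi(\widetilde P) = O ( \omega^{-3/2} ) ,
\end{equation}
where both estimates are understood to include the derivatives, up to any given orders in $x$ and $t$.

\section{Transformation of bounded mKdV solutions} \label{s3}

Let us show that regular solutions are plentiful. We use the result of \cite{S} in the following form. If $v(y,t)$ solves
\begin{equation} \label{e9}
v_t = v_{yyy} - \tfrac12 v_y^3
\end{equation}
and $v_y \neq 0$, then $x = v$, $m = -1/v_y$ is a local solution of \eqref{e1}. The derivative $w = v_y$ solves the mKdV equation $w_t = w_{yyy} - \frac32 w^2 w_y$, and every mKdV solution has such a potential $v$.

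Take a smooth real mKdV solution $w$ on the whole plane, bounded together with $w_y$ and $w_{yy}$. It is allowed to vanish. Choose $\kappa > \max(0, -\inf w)$ and consider the B\"acklund system
\begin{equation} \label{e10}
\begin{aligned}
s_y &= - w - \kappa \cosh s , \\
s_t &= \kappa^2 w - v_t + \kappa w_y \sinh s + \kappa \left( \tfrac12 w^2 + \kappa^2 \right) \cosh s .
\end{aligned}
\end{equation}
Cross differentiation, with $v_t = w_{yy} - \frac12 w^3$, shows that \eqref{e10} is compatible. The function $\tilde v = v + 2s$ has the derivative $\tilde w = -w - 2\kappa \cosh s$. Differentiating $\tilde w$ twice by the first equation of \eqref{e10}, we find $\tilde w_{yy} - \frac12 \tilde w^3 = v_t + 2 s_t$, so $\tilde v$ solves \eqref{e9} too. Since $\tilde w < 0$, we obtain the solution
\begin{equation} \label{e11}
m = \frac{1}{w + 2 \kappa \cosh s} , \qquad x = v + 2 s
\end{equation}
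of the Qiao equation.

To see that this solution is global, put $\sinh s = \tan\theta$. The system becomes
\begin{align*}
\theta_y &= - \kappa - w \cos\theta , \\
\theta_t &= (\kappa^2 w - v_t) \cos\theta + \kappa w_y \sin\theta + \kappa \left( \tfrac12 w^2 + \kappa^2 \right) .
\end{align*}
It is compatible for all $\theta$, by analyticity in $\theta$, and its right-hand sides are bounded. It therefore has a smooth solution on the whole plane with $\theta(0,0) = 0$. Where $|\theta| \le \pi/2$, we have $\theta_y \le -\delta$. The curve $\theta = 0$ thus has bounded speed and exists for all $t$. Around this curve, $\theta$ decreases from $\pi/2$ to $-\pi/2$ on a $y$-interval of length at most $\pi/\delta$. On that interval $x_y = \tilde w < 0$, and $x$ runs from $+\infty$ to $-\infty$.

Finally, near the edges $\theta = \pm\pi/2$ of the resulting strip,
\[
z = e^{\mp x/2} = \frac{e^{\mp v/2} \cos\theta}{1 \pm \sin\theta} , \qquad m = \frac{\cos\theta}{2\kappa + w \cos\theta} .
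\]
So $(z,t)$ are smooth coordinates up to the edge $z = 0$, and $m/z$ is a smooth positive function of them. This gives the following result.

\begin{theorem} \label{t1}
Let $w$ be a smooth real solution of the mKdV equation on the plane, bounded together with $w_y$ and $w_{yy}$, and let $\kappa > \max(0, -\inf w)$. Then \eqref{e10}--\eqref{e11}, taken on the strip $|\theta| < \pi/2$, determine a regular solution of the Qiao equation for all real $x$ and $t$.
\end{theorem}

The constant $w = a > -\kappa$ gives the soliton with the polynomial \eqref{e5}. All solitons of \cite{S} with zero asymptotes thus come from the simplest choice of $w$, but any nonsingular multisoliton or finite-gap solution can be used instead.

As an example, take the kink $w = a \tanh \frac{a}{2} (y - \frac12 a^2 t)$ with $0 < a < \kappa$. The edge $\theta = \pi/2$ moves with the speed $w_y + \frac12 w^2 + \kappa^2 = \frac12 a^2 + \kappa^2$, which exceeds the speed of the kink. Hence $w \to \pm a$ on the strip as $t \to \pm\infty$. The wave \eqref{e11} arrives as a soliton of speed $-a\kappa^2$, turns around, and leaves as a soliton of speed $a \kappa^2$.

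\section{Absence of multisolitons} \label{s4}

One might hope that a multisoliton $w$ in Theorem~\ref{t1} produces several solitons of the Qiao equation. We now show that no method can produce them. In this section, $m$ is any smooth solution with $0 < m \le \bar m$, not necessarily a regular one.

Fix $t$ and put
\[
\Pi(x) = \int_t^{t+1} P(x,\tau) \, d\tau , \qquad f(x) = m(x,t+1) - m(x,t) .
\]
Then $L\Pi = f$ and $|f| \le \bar m$, so that
\begin{equation} \label{e12}
\Pi' = \alpha e^x - \beta e^{-x} - S f , \qquad |Sf| \le \bar m ,
\end{equation}
with constants $\alpha$ and $\beta$. Both constants are nonnegative, because otherwise the positive function $\Pi$ would tend to $-\infty$ at one end. Hence $\alpha e^x - \beta e^{-x}$ is nondecreasing. If $\Pi' > 2 \bar m$ at some point, it follows that $\Pi' > 0$ everywhere to the right of that point. By the mean value theorem, for any $x_1 < x_2 < x_3$,
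\begin{equation} \label{e13}
\Pi(x_2) \le \max \left\{ \Pi(x_1) + 2 \bar m (x_2 - x_1) , \ \Pi(x_3) \right\} .
\end{equation}

Now let $M_1, \dots, M_N$ be soliton profiles, $N \ge 2$. Let the trajectories $X_j(t)$ have bounded speeds, with $X_{j+1} - X_j \to +\infty$ as $t \to +\infty$. Suppose that
\begin{equation} \label{e14}
\sup_x \Bigl| m(x,t) - \sum_{j=1}^N M_j \bigl( x - X_j(t) \bigr) \Bigr| \to 0 \quad \text{as } t \to +\infty .
\end{equation}
Then $m$ is bounded for large $t$. We apply \eqref{e13} with $x_1 = X_1(t)$, $x_2 = X_1(t) + \ell$ and $x_3 = X_2(t)$, where $\ell > 0$ is fixed. For large $t$, the values $\Pi(x_1)$ and $\Pi(x_3)$ are bounded. On the other hand, \eqref{e4} gives $\liminf_{t \to \infty} \Pi(x_2) \ge \delta e^{\ell}$, with $\delta$ independent of $\ell$. Thus $\delta e^\ell \le C + 2 \bar m \ell$ for all $\ell > 0$, which is impossible. The limit $t \to -\infty$ is reduced to this case by the symmetry $x \mapsto -x$, $t \mapsto -t$.

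\begin{theorem} \label{t2}
No smooth solution of the Qiao equation tends, in the sense of \eqref{e14}, to a sum of two or more separating solitons with zero asymptotes, either as $t \to +\infty$ or as $t \to -\infty$.
\end{theorem}

The same computation explains the definition of a regular solution. Suppose that $m$ is integrable and tends to zero as $|x| \to \infty$ at each time. Then $\Pi - \alpha e^x - \beta e^{-x}$ differs from $G * f$ by a constant and is bounded, while $\Pi \to \infty$ by Fatou's lemma. Hence $\alpha, \beta > 0$ and $\Pi \asymp \omega$. In this time-averaged sense, $e^{-|x|/2}$ is the only possible rate of decay.

\section{The Cauchy problem} \label{s5}

Let $m_0(x) > 0$ be a smooth initial profile. The equation \eqref{e2} expresses the would-be derivatives $m_j = \partial_t^j m$ and $P_j = \partial_t^j P$ at $t = 0$ through $m_0$ and its $x$-derivatives. We call $m_0$ \emph{admissible} if $m_0 \asymp \omega^{-1/2}$ and $m_j = O(\omega^{-1/2})$ for all $j$. In this case $L P_j = m_{j+1}$ gives
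\[
P_j = A_j e^x + B_j e^{-x} + \Gamma_j + G * m_{j+1} ,
\]
with constants $A_j$, $B_j$, $\Gamma_j$, and $A_0, B_0 > 0$. We call smooth functions $A > 0$, $B > 0$, $\Gamma$ \emph{compatible} with $m_0$ if these constants are their $j$th derivatives at $t = 0$. Admissibility and compatibility are clearly necessary for a regular solution to exist, and they depend only on the values of $m_0$ for large $|x|$.

Admissible profiles are easy to write down. Let $z = e^{-|x|/2}$, and let $\mathcal S$ be the algebra of smooth functions of $z \in [0,1]$ whose first derivative vanishes at $z = 0$. Since $L$ annihilates $z^{-2}$, $1$ and $z^2$, it maps $z^{-2} \mathcal S$ into $z \mathcal S$. Suppose that $m_0 / z$ is a positive element of $\mathcal S$ on each half-line. By induction, $m_j \in z \mathcal S$ and $P_j \in z^{-2} \mathcal S$, so $m_0$ is admissible.

We prove uniqueness first. Let $m$ and $\widetilde m$ be regular solutions with the same tails, and put $W = P - \widetilde P$. By \eqref{e7}, $W = G * (m - \widetilde m)_t$. Also $m - \widetilde m = -\sigma W$, where $\sigma = 2 m^2 \widetilde m^2 / (m + \widetilde m)$ satisfies $|\sigma_t| \le C \sigma$. Thus $(\sigma W)_t + LW = 0$, and \eqref{e6} with $\phi = 1$ gives
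\[
\frac{d}{dt} \int \sigma W^2 \, dx = - W(-\infty,t)^2 - \int \sigma_t W^2 \, dx \le C \int \sigma W^2 \, dx .
\]
If the solutions coincide at $t = 0$, they coincide for $t > 0$.

Existence is proved in four steps. A function is called flat if it vanishes at $t = 0$ together with all its $t$-derivatives.

\emph{Step 1: reduction to zero data.} Let $m_0$ be admissible and let $A$, $B$, $\Gamma$ be compatible with it. Put $P^\infty = A e^x + B e^{-x}$ and $p = \partial_t \Phi(P^\infty)$. Let $X$ be the Banach space of continuous functions of $x$ which are $O(\omega^{-3/2})$. By \eqref{e8}, applied to the Taylor coefficients at $t = 0$, the functions $m_{j+1} - \partial_t^j p |_{t=0}$ belong to $X$. By Borel's lemma, they are the derivatives at $t = 0$ of a smooth $X$-valued function $q(t)$. We define
\[
\bar P = P^\infty + \Gamma + G * (p + q) , \qquad r = \partial_t \Phi(\bar P) - L \bar P .
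\]
Then $\partial_t^j \bar P |_{t=0} = P_j$, so $r$ is flat and $\bar P \ge \delta \omega$ for small $t$. Moreover, $r = \partial_t [ \Phi(\bar P) - \Phi(P^\infty) ] - q$ is a smooth $X$-valued function, by \eqref{e8}.

Let $H = L^2(\mathbb R, \omega^{-3/2} dx)$, with the norm $\|\cdot\|$ and the product $(\cdot,\cdot)$. It contains the space $C_b$ of bounded continuous functions. The operator $K f = G * (\omega^{-3/2} f)$ satisfies
\begin{equation} \label{e15}
\| K f \|_\infty \le C \| f \| , \qquad (Kf, f) \ge 0 ,
\end{equation}
by the Cauchy--Schwarz inequality and \eqref{e6}. The function $P = \bar P + W$ solves \eqref{e7} if and only if
\begin{equation} \label{e16}
W = K \left[ F(W) - b(W) W_t \right] ,
\end{equation}
where
\[
b = - \omega^{3/2} \Phi'(\bar P + W) , \qquad F = \omega^{3/2} \left\{ r + \left[ \Phi'(\bar P + W) - \Phi'(\bar P) \right] \bar P_t \right\} .
\]
As long as $W$ is bounded and $\bar P + W \ge \delta\omega/2$, the functions $b$ and $F$ and all their partial derivatives in $t$ and $W$ are bounded uniformly in $x$. In addition, $b$ has a positive lower bound, and $F(0)$ is flat.

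\emph{Step 2: the linear problem.} Let $b(t)$ be a given smooth $C_b$-valued function with a positive lower bound. If $V = K(g - b V_t)$, then $(V, g - b V_t) \ge 0$ by \eqref{e15}. Therefore $\frac{d}{dt} (bV,V) \le (b_t V, V) + 2 (g,V)$, and
\begin{equation} \label{e17}
\| V(t) \| \le C \| V(0) \| + C \int_0^t \| g \| \, d\tau .
\end{equation}
On a bounded time interval, $C$ depends only on bounds for $b$, $1/b$ and $b_t$.

We claim that $W = K (f - b W_t)$ has a flat smooth $C_b$-valued solution for every flat smooth $H$-valued $f$. Replace $K$ by $K + \varepsilon$, which is invertible on $H$ by \eqref{e15}. The problem becomes a linear ordinary differential equation in $H$, and its solution with zero initial value is smooth and flat. The estimate \eqref{e17} holds uniformly in $\varepsilon$ for
\begin{equation} \label{e18}
V = \partial_t^j W , \qquad g = \partial_t^j f - \sum_{i=1}^j \binom{j}{i} \, \partial_t^i b \ \partial_t^{j-i+1} W .
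\end{equation}
By Gronwall's inequality and induction on $j$, all $t$-derivatives of $W$ are bounded in $H$ uniformly in $\varepsilon$. A weak limit as $\varepsilon \to 0$ solves the problem and is flat. It is smooth with values in $C_b$, by \eqref{e15}.

\emph{Step 3: iteration.} Put $W^0 = 0$ and solve successively
\begin{equation} \label{e19}
W^{n+1} = K \left[ F(W^n) - b(W^n) W^{n+1}_t \right] .
\end{equation}
Let $\Lambda_n$ be the supremum of $\|W^n\|_\infty + \|W^n_t\|_\infty + \|W^n_{tt}\|$ over $0 \le t \le T$, and suppose that $\Lambda_n \le \min(1,\delta/2)$. The total $t$-derivatives of $b(W^n)$ and $F(W^n)$ then satisfy
\[
\| b_t \|_\infty + \| b_{tt} \| + \| F_{tt} \| \le C , \qquad \| F_t \| \le CT .
\]
From \eqref{e17} and \eqref{e18} with $j = 2$, we get $\| W^{n+1}_{tt} \| \le CT (1 + \Lambda_{n+1})$. Integration in $t$ gives the same bound for $\| W^{n+1}_t \|$. It holds for $\| W^{n+1}_t \|_\infty$ as well, by \eqref{e15} and the identity
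\[
W^{n+1}_t = K \left[ F_t - b_t W^{n+1}_t - b W^{n+1}_{tt} \right] ,
\]
and hence for $\| W^{n+1} \|_\infty$. Thus $\Lambda_{n+1} \le CT(1 + \Lambda_{n+1})$. For a small $T$, we conclude that $\Lambda_n \le \min(1,\delta/2)$ for all $n$.

The difference of two consecutive equations \eqref{e19} is estimated by \eqref{e17}:
\[
\| W^{n+1} - W^n \| \le C \int_0^t \| W^n - W^{n-1} \| \, d\tau .
\]
So the iterates converge in $C([0,T];H)$.

\emph{Step 4: higher derivatives.} Let $j \ge 3$. Assume that $\| \partial_t^i W^n \|_\infty$, $i \le j-2$, and $\| \partial_t^{j-1} W^n \|$ are bounded uniformly in $n$ and $t$; this is true for $j = 3$. Put $y_n(t) = \| \partial_t^j W^n \|$. Differentiating \eqref{e19} $j-1$ times and using \eqref{e15}, we get
\begin{equation} \label{e20}
\| \partial_t^{j-1} W^{n+1} \|_\infty \le C (1 + y_{n+1}) .
\end{equation}
The function $g$ in \eqref{e18} is now a sum of products, with bounded coefficients, of $t$-derivatives of $W^n$ and $W^{n+1}$. Each factor has order at most $j$, and the total order is at most $j+1$. Hence at most one factor has order $j-1$ or $j$, except in the product $W^n_{tt} W^{n+1}_{tt}$ for $j = 3$, which is controlled by \eqref{e20}. It follows that $\|g\| \le C (1 + y_n + y_{n+1})$.

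By \eqref{e17} and Gronwall's inequality, $y_{n+1} \le C + C \int_0^t y_n \, d\tau$, so $y_n \le C e^{Ct}$. Together with \eqref{e20}, this completes the induction on $j$. By interpolation in $t$ and \eqref{e19}, the iterates converge in $C_b$ with all $t$-derivatives. Their limit solves \eqref{e16}, and the smoothness of $m$ in $x$ follows from \eqref{e7}. We have proved the following.

\begin{theorem} \label{t3}
For every admissible profile $m_0$ and all compatible tails $A$, $B$, $\Gamma$, the Qiao equation has exactly one regular solution with these data on some interval $0 \le t \le T$, $T > 0$.
\end{theorem}

Compatibility fixes only the Taylor series of the tails at $t = 0$. Therefore every admissible profile, and in particular every soliton profile, is the initial value of infinitely many regular solutions. The question of stability makes sense only after the tails have been chosen.

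We will also need a continuation criterion. Let $\bar P$ correspond to a soliton, so that $r = 0$. Let $P = \bar P + W$ correspond to a regular solution on $[0,T)$ with the same tails, and suppose that on this finite interval
\begin{equation} \label{e21}
P \ge \delta \omega , \qquad \| W \|_\infty + \| W_t \|_\infty + \| W_{tt} \| \le C .
\end{equation}
Step 4, with $W$ in place of both $W^n$ and $W^{n+1}$, bounds all $t$-derivatives of $W$ in $C_b$. The solution is then regular on $[0,T]$, and Theorem~\ref{t3} continues it beyond $T$.

\section{Stability of the solitons} \label{s6}

Fix a soliton $M(\xi)$ of speed $c \ge 0$, and let $m$ be a regular solution with the same tails. We put
\[
\mu = m - M , \qquad W = P - P_* = G * \mu_t , \qquad D = \partial_t + c \, \partial_x .
\]
By \eqref{e8} and induction on the order in $x$, all derivatives of $W$ are bounded and all derivatives of $\mu$ are $O(\omega^{-3/2})$, on compact time intervals. This justifies the computations below. The constants in the following estimates depend only on $M$, and all integrals are taken over $x$.

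We use the multiplier $\phi = \frac12 \tanh (\xi/4)$. It satisfies
\[
|\phi| < \tfrac12 , \qquad |\phi''| \le \tfrac12 \phi' , \qquad \phi''' \le \tfrac14 \phi' , \qquad \phi' \ge \delta M^3 , \qquad \phi M' \le 0 .
\]
For any $V = G * f$ with integrable $f$, the identity \eqref{e6} gives
\begin{equation} \label{e22}
\int (1 + \phi) V L V \ge \frac38 \, \mathcal D[V] , \qquad \mathcal D[V] = \int \phi' \left( V^2 + V_x^2 \right) .
\end{equation}

Let us first consider perturbations of arbitrary size. Define
\begin{equation} \label{e23}
\mathcal E = \int (1 + \phi) \, \eta + \frac{c}{2} \int \mu \, S \mu , \qquad \eta = \frac{1}{2m} - \frac{1}{2M} + P_* \mu = \frac{\mu^2}{2 m M^2} .
\end{equation}
Both terms of $\mathcal E$ are nonnegative. We have $D\eta = - W D\mu$ and
\[
D \mu = LW + c \mu_x = L Z , \qquad Z = W - c S \mu .
\]
Here $Z = G * D\mu$ and $Z(-\infty) = W(-\infty)$, so \eqref{e6} with $\phi = 1$ gives
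\[
\frac{d}{dt} \int \left( \eta + \frac{c}{2} \, \mu S \mu \right) = - \int Z L Z = - \int W L W .
\]
Further, $P_*' = - M'/M^3$ implies
\[
- W \mu_x = \eta_x + M' \rho , \qquad \rho = \frac{1}{2m^2} - \frac{1}{2M^2} + \frac{m - M}{M^3} ,
\]
and $\rho \ge 0$ by the convexity of $1/(2m^2)$. Since $D\phi = 0$, we arrive at the key identity
\begin{equation} \label{e24}
\frac{d \mathcal E}{dt} = - \int (1 + \phi) W L W - c \int \phi' \eta + c \int \phi M' \rho .
\end{equation}
The last two terms are nonpositive because $c \ge 0$. Hence $d\mathcal E/dt \le - \frac38 \mathcal D[W]$, with no smallness assumption.

Integration of $(\phi' W^2)_x$ shows that $\phi' W^2 \le C \mathcal D[W]$ at every point. If $\mathcal D[W]$ is below a certain positive constant, then $|W| \le P_*/2$ by \eqref{e4}. In this case $|\mu| \asymp M^3 |W|$, and
\begin{equation} \label{e25}
\mathcal E \asymp \| W \|_*^2 \le C \mathcal D[W] , \qquad \| W \|_*^2 = \int M^3 W^2 .
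\end{equation}
In every case, therefore, $d\mathcal E/dt \le - \delta \min(\mathcal E, 1)$. While $\mathcal E > 0$, this gives $\frac{d}{dt} (\mathcal E + \ln \mathcal E) \le -\delta$, and so
\begin{equation} \label{e26}
\mathcal E(t) \le \mathcal E(0) \, e^{\mathcal E(0) - \delta t} .
\end{equation}
The functional $\mathcal E$ controls the $L^1$ norm, since
\[
\| \mu \|_{L^1}^2 \le 2 \int \eta \int m M^2 \le C \mathcal E \left( 1 + \| \mu \|_{L^1} \right) .
\]

Next, we show that small perturbations exist for all time. Put
\begin{equation} \label{e27}
V_1 = DW , \qquad V_2 = D^2 W , \qquad \mathcal N = \| W \|_* + \| V_1 \|_* + \| V_2 \|_* .
\end{equation}
We work on a time interval on which
\begin{equation} \label{e28}
|W| \le P_*/2 , \qquad \mathcal N \le \varepsilon_1 ,
\end{equation}
where $\varepsilon_1 \le 1$ will be chosen small. Then $m \asymp M$. Since
\[
D\mu = - m^3 V_1 , \qquad D^2 \mu = - m^3 V_2 + 3 m^5 V_1^2 ,
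\]
the $L^1$ norms of $\mu$, $D\mu$ and $D^2\mu$ are at most $C \mathcal N$. The identities $W = G * D\mu - c \, G' * \mu$ and $V_1 = G * D^2\mu - c \, G' * D\mu$ now give
\begin{equation} \label{e29}
|W| + |W_x| + |V_1| + |V_{1x}| \le C \mathcal N .
\end{equation}
Using $|P_*'| \le C P_*$, we deduce that
\begin{equation} \label{e30}
|\mu_x| + |D(m^3)| + \left| (m^3 - M^3)_x \right| \le C \mathcal N M^3 .
\end{equation}

Applying $D$ and $D^2$ to \eqref{e2}, we see that $V_1$ and $V_2$ solve
\[
(m^3 V)_t + LV = g ,
\]
with $g = 0$ and $g = 3 (m^5 V_1^2)_t$, respectively. Since $\partial_t V_1 = V_2 - c V_{1x}$ and $|m_t| \le CM$, the bound \eqref{e29} gives $\| M^{-3} g \|_* \le C \mathcal N^2$. For $V = V_1$ or $V_2$, put $\nu = m^3 V$ and
\[
E[V] = \frac12 \int \left[ (1 + \phi) m^3 V^2 + c \, \nu S \nu \right] \asymp \| V \|_*^2 .
\]
We have $D\nu = g - LV + c \nu_x = g - L (V + c S \nu)$. The computation that led to \eqref{e24} now yields
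\begin{align*}
\frac{dE}{dt} = {} & - \int (1 + \phi) V L V + \frac{c}{2} \int \left[ \phi \, (m^3)_x - \phi' m^3 \right] V^2 \\
& - \frac12 \int (1 + \phi) D(m^3) V^2 + \int \left[ (1 + \phi) V + c S \nu \right] g .
\end{align*}
The first term is at most $-\delta \|V\|_*^2$, by \eqref{e22}. The second and third are at most $C \mathcal N^3$, by \eqref{e30} and $\phi M' \le 0$. So is the fourth, because $\| S\nu \|_\infty \le C \| V \|_*$.

Together with \eqref{e24} and \eqref{e25}, this shows that the sum $Y = \mathcal E + E[V_1] + E[V_2]$ satisfies
\[
Y \asymp \mathcal N^2 , \qquad \frac{dY}{dt} \le - \delta \mathcal N^2 + C \mathcal N^3 .
\]
For a small $\varepsilon_1$, we get $\mathcal N(t) \le C \mathcal N(0) e^{-\delta t}$, with a new $\delta$. Suppose that $|W| \le P_*/4$ at $t = 0$ and that $\mathcal N(0)$ is small enough. Then this estimate and \eqref{e29} improve both inequalities \eqref{e28}, which therefore persist as long as the solution exists. Finally,
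\[
W_t = V_1 - c W_x , \qquad W_{tt} = V_2 - 2 c V_{1x} + c^2 W_{xx} ,
\]
where $W_{xx} = G'' * (D\mu - c\mu_x)$ is bounded by \eqref{e30}. Thus \eqref{e21} holds on every finite interval, and the solution is global. We collect the results of this section.

\begin{theorem} \label{t4}
Let $M(x-ct)$ be a soliton with zero asymptotes and speed $c \ge 0$, for instance any of those found in \cite{S}. There are positive constants $\varepsilon$, $\delta$ and $C$ such that every regular solution $m$ with the tails of this soliton has the following properties.
\begin{enumerate}
\item The estimate \eqref{e26} holds as long as $m$ exists. If $m$ exists for all $t \ge 0$, then $m - M(x-ct) \to 0$ in $L^1$ at an exponential rate, whatever its initial size.
\item If $|W| \le P_*/4$ and $\mathcal N \le \varepsilon$ at $t = 0$, then $m$ extends to all $t \ge 0$, and
\[
| m(x,t) - M(x-ct) | \le C \mathcal N(0) \, e^{-\delta t} M(x-ct)^3 .
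\]
\end{enumerate}
\end{theorem}

The second part applies, for example, to any $m_0$ such that $m_0 - M$ is smooth, is supported in a fixed interval, and is small in $C^6$. Such a profile is admissible and compatible with the soliton's tails, so Theorem~\ref{t3} provides the solution.

The condition $c \ge 0$ in the first part is sharp. Given $c < 0$, choose $\kappa < -a < 2\kappa$ with $a \kappa^2 = c$ in \eqref{e5}. Then $Q$ has the simple root $a + 2\kappa > 0$ and the larger double root $-a$. For small $\lambda > 0$, the polynomials $Q + \lambda$ and $Q - \lambda$ determine solitons with the same $c$ and $\gamma$. Their values $u_0 = 1/M(0)$ are near $a + 2\kappa$ and $-a$, respectively. By \eqref{e3} and \eqref{e4},
\[
\ln A_* = \lim_{R \to \infty} \left( \ln \frac{R^2}{2} - \int_{u_0}^R \frac{u \, du}{\sqrt{Q(u) \pm \lambda}} \right) .
\]
In both families, $A_*$ is continuous in $\lambda$ and tends to zero with $\lambda$, because of the double root. Hence there are two different solitons of speed $c$ with identical tails, and neither attracts the other.

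\section{Conclusion} \label{s7}

The smooth solitons of the Qiao equation with zero asymptotes behave quite unlike those of the mKdV equation from which they were derived. They belong to a family of global solutions generated by arbitrary bounded mKdV solutions, but they cannot be combined into multisolitons. Their evolution is determined by the initial profile only together with three functions of time at infinity. With these functions fixed, a soliton of nonnegative speed is exponentially stable, with no shift of its position or speed, and it attracts all global regular solutions. The same statements hold for the antisolitons after the reflection $m \mapsto -m$, $x \mapsto -x$.

Two questions are left open. We have not determined which left-moving solitons are stable under small perturbations, nor which large perturbations of a soliton stay smooth for all time.

\end{document}
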